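\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ti}{\widetilde}
\newcommand{\wb}{\overline}
\newcommand{\Ga}{\Gamma}
\newcommand{\Vect}{\mathrm{Vec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sem}{Sem}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title[Descent via a generic basis]{Fundamental categories, fields of invariants and generic forms via a generic basis}
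\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a finite dimensional algebraic structure $W$ in characteristic zero Meir attached a symmetric monoidal category $\C_W$, linear over a field of invariants $K_0$. He proved that $\C_W$ is a form of the representation category of $\Aut(W)$, that its fiber functors classify the forms of $W$, and that $W$ has a generic form. We give short proofs of these theorems by writing $W$ in a generic basis. The proofs need no completion of categories, no Tannaka reconstruction and none of Deligne's theorems on fiber functors. They also show that the base ring of the generic form can be taken to be finitely generated, whether or not $\Aut(W)$ is reductive.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Let $K$ be a field of characteristic zero, and let $W$ be an $n$-dimensional vector space over $K$ with a family of tensors $x=(x_i)_{i\in I}$, possibly infinite. Algebras, Hopf algebras and comodule algebras are examples of such structures. Two questions about $W$ will concern us:\\
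1. Which scalars are determined by the isomorphism class of $W$?\\
2. How can one describe all the forms of $W$ over a given field?

Meir answered both in \cite{Meir}. He introduced a tensor category $\C_W$, called the fundamental category, a structure $\wb W$ in it, and a tensor functor $F:\C_W\to\Vect_K$ with $F(\wb W)=W$. (For us tensor categories are abelian, rigid and symmetric, and tensor functors are exact and faithful.) The field of invariants is $K_0=\End_{\C_W}(\one)\subseteq K$. The purpose of this paper is to give a simpler proof of his results. The first of them characterizes $(\C_W,\wb W,F)$ up to equivalence, and will be proved in Section \ref{construction}.

\begin{theorem}\label{universal}
Let $T$ be an extension field of $K$ and let $\omega:\A\to\Vect_T$ be a tensor functor. Suppose that $Z$ is a structure in $\A$ and that $\psi:W\ot_KT\to\omega(Z)$ is an isomorphism of structures. Then there is a tensor functor $\ti F:\C_W\to\A$ with $\ti F(\wb W)=Z$, unique up to isomorphism, and $\psi$ extends to an isomorphism $F(-)\ot_KT\cong\omega\ti F$.
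\end{theorem}

In the remaining statements $K$ is algebraically closed, as it is in \cite{Meir}, and $G$ is the algebraic group $\Aut(W)$. The main theorem, proved in Sections \ref{repform} and \ref{fiber}, reads as follows.

\begin{theorem}\label{main}
There is a $K$-linear tensor equivalence $\C_W\ot_{K_0}K\simeq\Rep_KG$. For every intermediate field $K_0\subseteq K_1\subseteq K$, evaluation at $\wb W$ is a bijection from the isomorphism classes of fiber functors $\C_W\ot_{K_0}K_1\to\Vect_{K_1}$ to the isomorphism classes of forms of $W$ over $K_1$.
\end{theorem}

All the forms fit into a single family, which we construct in Section \ref{generic}.

\begin{theorem}\label{genericform}
There are a commutative $K_0$-algebra $B_W$ and a structure $\ti W$ over $B_W$ with the following properties.\\
1. The $B_W$-module $\ti W$ is free of rank $n$.\\
2. For every $K_0$-homomorphism $\phi$ from $B_W$ to a field $K_1$, the structure $W_\phi=\ti W\ot_{B_W}K_1$ is a form of $W$.\\
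3. Every form of $W$ over an extension field $K_1$ of $K_0$ is isomorphic to some $W_\phi$.\\
4. The algebra $B_W$ is a finitely generated domain. In particular $W$ has a form over a finite extension of $K_0$.
\end{theorem}

In \cite{Meir} the finiteness assertions of part 4 are proved for reductive $G$. We also recover, in Section \ref{galois}, the description of $K_0$ as a field of moduli.

\begin{theorem}\label{moduli}
An automorphism of the field $K$ preserves the isomorphism class of $W$ if and only if it fixes $K_0$ pointwise. Thus if $K$ is Galois over a subfield of $K_0$, then $K_0$ is the fixed field of the stabilizer of this class in the Galois group.
\end{theorem}

The original proof builds $\C_W$ as the limit of an infinite sequence of kernel completions. It then applies Tannaka reconstruction, the uniqueness of fiber functors, and Deligne's construction of splitting algebras in $\mathrm{Ind}(\C_W)$ (see \cite{De1,De2}). We avoid all four steps. Let $g$ be a generic $n\times n$ matrix, and let $E$ be the field generated over $\Q$ by the coordinates of the tensors $gx_i$. We take
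$$K_0=E\cap K,$$
and we let $\C_W$ be the category of semilinear representations of $GL_n(\Q)$ over $E$ generated by $E^n$. This is a tensor category from the outset. Classical invariant theory shows that every stable subspace of a tensor space over $E$ is the image of a morphism given by a formula in the structure tensors (Lemma \ref{diagram}). Since a formula makes sense in any tensor category, the universal property follows. Apart from basic algebra and category theory, we use only the three textbook facts stated in Subsection \ref{facts}.

Several of the ideas come from earlier work. The closest is that of Snowden \cite{Sn} and O'Sullivan \cite{OS}. The introduction of \cite{Sn} explains how representations of a stabilizer become semilinear representations over the function field of the orbit, and that paper goes on to obtain a universal property and to classify fiber functors in infinite rank. O'Sullivan constructs Tannakian and super Tannakian hulls as Serre quotients of presheaf categories, and studies them through generic orbits of general linear groups and transitive affine groupoids. Other general constructions of universal tensor categories appear in \cite{Co,BK}. Geometrically, $\C_W$ should be thought of as the category of vector bundles on a residual gerbe (see \cite{BV}), and from that viewpoint Theorem \ref{moduli} and the finiteness in Theorem \ref{genericform} are to be expected. Lemma \ref{descent} and our definition of $F$ are standard devices of Picard--Vessiot theory (see \cite{Ma}). Writing covariants as diagrams is classical (see \cite{Pr,Meir2}), and a generic change of basis already underlies the generic cocycles of Aljadeff and Kassel \cite{AK}. What we add is the short passage from diagrams to the theorems above.

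Section \ref{prel} fixes the terminology and contains three lemmas. The theorems are proved in Sections \ref{construction}--\ref{galois}, and Section \ref{examples} illustrates the construction with two examples.

\section{Preliminaries}\label{prel}
Throughout the paper $\Ga=GL_n(\Q)$, regarded as an abstract group. It is Zariski dense in $GL_n$ over every field of characteristic zero. We write $Z^{p,q}=Z^{\ot p}\ot(Z^*)^{\ot q}$.

\subsection{Classical facts}\label{facts}
We shall use the following results.

(A) \textit{Complete reducibility and the first fundamental theorem.} The $\Ga$-module $(\Q^n)^{p,q}$ is semisimple. Its invariants vanish if $p\ne q$. If $p=q$ they are spanned by the permutations of the factors of $(\Q^n)^{\ot p}$. See \cite[Chapters 3 and 5]{GW}; the statements over $\Q$ follow from those over $\mathbb C$ by density and extension of scalars.

(B) If $G$ is a closed subgroup of $GL(W)$, then every finite dimensional rational representation of $G$ is a subquotient of a finite direct sum of representations $W^{p,q}$ \cite[Section 3.5]{Wa}.

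(C) \textit{Generic freeness.} If $A$ is a noetherian domain and $R$ is a finitely generated commutative $A$-algebra, then $R[1/u]$ is a free $A[1/u]$-module for some nonzero $u\in A$ \cite[Theorem 14.4]{Ei}.

\subsection{Tensor categories}
A \textit{tensor category} is an abelian rigid symmetric monoidal category with biadditive tensor product. A \textit{tensor functor} is an exact faithful symmetric monoidal functor between tensor categories, and isomorphisms of tensor functors are required to be monoidal. A \textit{fiber functor} on a $K_1$-linear tensor category is a $K_1$-linear tensor functor to the category $\Vect_{K_1}$ of finite dimensional vector spaces.

Being exact and faithful, a tensor functor reflects isomorphisms and inclusions between subobjects. Every tensor category below has a tensor functor to vector spaces in characteristic zero. Nonzero integers therefore act invertibly, and the category is $\Q$-linear.

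A \textit{shape} $U$ is a finite list of pairs $(p_j,q_j)$, and we put $U(Z)=\bigoplus_jZ^{p_j,q_j}$. Sums, tensor products and duals of shapes have the evident meaning. We denote by $\langle Z\rangle$ the full subcategory of objects isomorphic to a subquotient of some $U(Z)$. Tensor product and duality are exact, so $\langle Z\rangle$ is again a tensor category. The next criterion is the usual argument with graphs.

\begin{lemma}\label{criterion}
Let $H:\A\to\B$ be a tensor functor and let $Z\in\A$. Assume that for every shape $U$, each subobject of $U(HZ)$ is of the form $H(S)$ with $S\subseteq U(Z)$. Then $H:\langle Z\rangle\to\langle HZ\rangle$ is an equivalence.
\end{lemma}
\begin{proof}
Since $H$ reflects inclusions, chains of subobjects of $U(HZ)$ lift to chains of subobjects of $U(Z)$. Hence $H$ is essentially surjective, and for every $X\in\langle Z\rangle$ each subobject of $HX$ lifts to a subobject of $X$. Given $X,Y\in\langle Z\rangle$ and $f:HX\to HY$, lift the graph of $f$ to $D\subseteq X\oplus Y$. The projection $D\to X$ is invertible, because its image under $H$ is. The composite $X\cong D\to Y$ is then sent to $f$. So $H$ is full as well as faithful.
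\end{proof}

\subsection{Structures and diagrams}
Fix pairs $(p_i,q_i)_{i\in I}$. A \textit{structure} in a tensor category is an object $Z$ with morphisms $z_i:\one\to Z^{p_i,q_i}$, called its tensors. An isomorphism of structures is an isomorphism of objects which carries tensors to tensors. For a commutative $\Q$-algebra $T$, a structure on $T^n$ is a family $y=(y_i)$ with $y_i\in(T^n)^{p_i,q_i}$. The \textit{coordinates} of $y$ are those of all the $y_i$ in the standard bases. Two such structures are isomorphic exactly when they lie in one $GL_n(T)$-orbit. We abbreviate $U(T^n)$ to $U_T$.

A \textit{diagram} $d:N\to U$ between two shapes is a formula built from symbols for the tensors and for the identity, symmetry, evaluation and coevaluation morphisms. The allowed operations are composition, tensor product, rational linear combination and forming matrices. For every structure $Z$ the formula defines a morphism $d(Z):N(Z)\to U(Z)$, and for a tensor functor $H$ we have $H(d(Z))=d(HZ)$ under the canonical identifications. By (A) and duality, every $\Ga$-linear map $N_\Q\to U_\Q$ is given by a diagram in which no tensor appears.

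The following lemma is the main tool of the paper.

\begin{lemma}\label{diagram}
Let $U$ be a shape, and let $y\mapsto f(y)$ be a map from structures on $T^n$ to $U_T$ given by fixed polynomials over $\Q$ in the coordinates of $y$. There is a diagram $d_f$ with target $U$ such that, for every field $T\supseteq\Q$ and every structure $y$ on $T^n$,
$$\operatorname{Im}d_f(y)=\operatorname{span}_T\{\gamma f(\gamma^{-1}y):\gamma\in\Ga\}.$$
\end{lemma}
\begin{proof}
Each monomial occurring in $f$ is a coordinate of a product $y_{i_1}\ot\cdots\ot y_{i_r}$ with $r\ge0$. Together these finitely many products form a diagram $m:\one\to N$, and $f(y)=\lambda(m(y))$ for some linear map $\lambda:N_\Q\to U_\Q$. Since $m(\gamma^{-1}y)=\gamma^{-1}m(y)$, we get
$$\gamma f(\gamma^{-1}y)=(\gamma\lambda\gamma^{-1})(m(y)).$$
The maps $\gamma\lambda\gamma^{-1}$ span a $\Ga$-submodule of $\Hom(N_\Q,U_\Q)=(U\ot N^*)_\Q$. By (A) there is a $\Ga$-linear projection onto this submodule, and it is given by a diagram $e$ without tensors. Take for $d_f$ the diagram $e$ followed by evaluation at $m$:
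\[U\ot N^*\xrightarrow{\ e\ }U\ot N^*\xrightarrow{1\ot1\ot m}U\ot N^*\ot N\xrightarrow{1\ot ev}U.\qedhere\]
\end{proof}

\subsection{Semilinear representations}
Let $\Ga$ act on a field $E$. We denote by $\Sem(E)$ the category of finite dimensional $E$-spaces $M$ with an additive $\Ga$-action satisfying $\gamma(av)=\gamma(a)\gamma(v)$. Its morphisms are the $E$-linear equivariant maps. With the usual kernels, cokernels, tensor products and duals of $E$-spaces it is a tensor category, and $\Hom(\one,M)=M^\Ga$.

\begin{lemma}\label{descent}
Let a group act on a field $E$, with fixed field $k$.\\
1. If $V$ is a $k$-space of any dimension, then every stable $E$-subspace $S$ of $E\ot_kV$ is spanned by $S\cap V$.\\
2. If $k_1$ is an extension field of $k$, then every nonzero stable ideal of $E\ot_kk_1$ is the unit ideal.
\end{lemma}
\begin{proof}
Choose $V'\subseteq V$, spanned by part of a basis, with $E\ot_kV=S\oplus(E\ot_kV')$. Both summands are stable, so the projection onto $S$ is equivariant. The invariants of $E\ot_kV$ are $V$, so the projection maps $V$ into $S\cap V$. The image of $V$ spans $S$, which proves part 1. By part 1, a nonzero stable ideal contains a nonzero element of $k_1$, and this element is a unit.
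\end{proof}

\section{The fundamental category, and a proof of Theorem \ref{universal}}\label{construction}
\subsection{The generic basis}
Identify $W$ with $K^n$. Let $g$ be an $n\times n$ matrix of indeterminates, let $R=K[g,\det(g)^{-1}]$ be the coordinate ring of $GL_n$, and let $L=\Frac(R)$. The group $\Ga$ acts on $R$ and $L$ by $(\gamma a)(g)=a(\gamma^{-1}g)$. An invariant rational function is defined and constant on the dense subset $\Ga$, so $L^\Ga=K$. Put
$$\xi=gx,\qquad E=\Q(\text{the coordinates of }\xi)\subseteq L.$$
An element $\gamma\in\Ga$ sends the coordinates of $\xi_i$ to those of $\gamma^{-1}\xi_i$. It therefore preserves their $\Q$-span, and it preserves $E$.

For every shape $U$ we let $\Ga$ act semilinearly on $U_L$ and on $U_E$ by
$$(\gamma\star v)(g)=\gamma\cdot v(\gamma^{-1}g).$$
These are the actions induced from the one on $L^n$ or $E^n$. For $u\in U_K$ the vector $gu$ is invariant. In particular the $\xi_i$ are invariant, and $\wb W=(E^n,\xi)$ is a structure in $\Sem(E)$.

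\begin{definition}
The \textit{fundamental category} of $W$ is $\C_W=\langle\wb W\rangle\subseteq\Sem(E)$. The \textit{field of invariants} is $K_0=\End(\one)=E^\Ga=E\cap K$.
\end{definition}

The tensor functor $L\ot_K-:\Vect_K\to\Sem(L)$ is fully faithful, since $L^\Ga=K$. By Lemma \ref{descent} its essential image is closed under subquotients, and on this image taking invariants is a quasi-inverse. The image contains $L\ot_E\wb W=L^n$, because the columns of $g$ form an invariant basis. It therefore contains $L\ot_EM$ for all $M\in\C_W$, and we obtain a tensor functor
$$F:\C_W\to\Vect_K,\qquad F(M)=(L\ot_EM)^\Ga.$$
We identify $W$ with $F(\wb W)$ by the isomorphism of structures $w\mapsto gw$.

\subsection{The universal property}
Both existence and uniqueness in Theorem \ref{universal} will come from the next statement.

\begin{proposition}\label{splitting}
Let $\pi:\PP\to\C_W$ be a tensor functor, and let $P$ be a structure in $\PP$ with $\pi(P)=\wb W$. Then there are a tensor functor $s:\C_W\to\PP$ with $s(\wb W)=P$ and an isomorphism $\pi s\cong\mathrm{Id}$ which is the identity at $\wb W$.
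\end{proposition}
\begin{proof}
Let $S$ be a subobject of $U(\wb W)=U_E$. After clearing denominators, we may write a basis of $S$ as $f_1(\xi),\dots,f_r(\xi)$, where the $f_j$ are polynomial maps over $\Q$. We have $\gamma\star f_j(\xi)=\gamma f_j(\gamma^{-1}\xi)$, and $S$ is stable. Lemma \ref{diagram} therefore gives
$$S=\sum_j\operatorname{Im}d_{f_j}(\wb W)=\pi\Big(\sum_j\operatorname{Im}d_{f_j}(P)\Big).$$
By Lemma \ref{criterion}, $\pi:\langle P\rangle\to\C_W$ is an equivalence. Let $s$ be a quasi-inverse, choosing $P$ as the preimage of $\wb W$. It inherits a symmetric monoidal structure for which $\pi s\cong\mathrm{Id}$ is monoidal. Since $\pi$ is faithful, $s$ sends the tensors of $\wb W$ to those of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $\PP$ be the category of triples $(M,Y,\theta)$, where $M\in\C_W$, $Y\in\A$ and $\theta:F(M)\ot_KT\to\omega(Y)$ is an isomorphism. A morphism is a pair of morphisms compatible with the maps $\theta$. Since $F$ and $\omega$ are tensor functors, kernels, cokernels, tensor products and duals can be formed componentwise. So $\PP$ is a tensor category. The projections $\pi:\PP\to\C_W$ and $\pi':\PP\to\A$ are tensor functors; they are faithful because $F$ and $\omega$ are. As $\psi$ respects the tensors, $P=(\wb W,Z,\psi)$ is a structure in $\PP$. Take $s$ from Proposition \ref{splitting} and put $\ti F=\pi's$. Then $\ti F(\wb W)=Z$, and the third component of $s$, combined with $\pi s\cong\mathrm{Id}$, extends $\psi$ as required.

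For uniqueness we prove slightly more:
\begin{quote}
$(*)$ If $H_1,H_2:\C_W\to\A$ are tensor functors, then every isomorphism of structures $\alpha:H_1(\wb W)\to H_2(\wb W)$ extends to an isomorphism $H_1\cong H_2$.
\end{quote}
This time let $\PP$ be the category of pairs $(M,\theta)$, where $\theta:H_1(M)\to H_2(M)$ is an isomorphism. As before, it is a tensor category, forgetting $\theta$ is a tensor functor $\pi$, and $P=(\wb W,\alpha)$ is a structure. The second component of $s$, combined with $\pi s\cong\mathrm{Id}$, is the desired isomorphism.
\end{proof}

\begin{remark}
Two triples $(\C_W,\wb W,F)$ with the universal property admit mutually quasi-inverse functors compatible with $\wb W$ and $F$. So our $\C_W$ and $K_0$ do not depend on the chosen basis, and they agree with those of \cite{Meir}. If $W$ has a form over a subfield $K_1\subseteq K$, then Theorem \ref{universal} with $\A=\Vect_{K_1}$ shows that $K_0\subseteq K_1$.
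\end{remark}

\section{Extension of scalars, and the first part of Theorem \ref{main}}\label{repform}
From now on $K$ is algebraically closed. For a field $K_0\subseteq K_1\subseteq K$, let $W[K_1]$ be the structure obtained from $W$ by adding every element of $K_1$ as a tensor of type $(0,0)$. Following \cite{Meir}, we define
$$\C_W\ot_{K_0}K_1=\C_{W[K_1]}.$$
In our construction this just replaces $E$ by the compositum $E_1=K_1E\subseteq L$. We keep the notation $\wb W$ for the generating structure. The next lemma, applied to $M=X^*\ot Y$, shows that the functor $E_1\ot_E-$ extends scalars from $K_0$ to $K_1$ on every space $\Hom(X,Y)$.

\begin{lemma}\label{scalars}
The multiplication map $E\ot_{K_0}K_1\to E_1$ is injective, and $(E_1\ot_EM)^\Ga=K_1\ot_{K_0}M^\Ga$ for all $M\in\Sem(E)$. In particular the field of invariants of $W[K_1]$ is $K_1$.
\end{lemma}
\begin{proof}
Put $D=E\ot_{K_0}K_1$. The kernel of the multiplication map is a proper stable ideal, so it vanishes by Lemma \ref{descent}. Thus $E_1=\Frac(D)$. If $v\in E_1\ot_EM$ is invariant, then $\{a\in D:av\in D\ot_EM\}$ is a nonzero stable ideal, and so it contains $1$. Hence $v$ lies in $D\ot_EM=K_1\ot_{K_0}M$, whose invariants are $K_1\ot_{K_0}M^\Ga$. For the last assertion take $M=E$.
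\end{proof}

\begin{proposition}\label{repG}
There is a $K$-linear tensor equivalence $\C_{W[K]}\to\Rep_KG$.
\end{proposition}
\begin{proof}
The structure $W[K]$ lives in $\Rep_KG$. Theorem \ref{universal}, applied to the forgetful functor and $\psi=\mathrm{id}$, lifts $F$ to a tensor functor $H:\C_{W[K]}\to\Rep_KG$ with $H(\wb W)=W[K]$. It is $K$-linear because it preserves the added tensors. By (B) we have $\Rep_KG=\langle W\rangle$. In view of Lemma \ref{criterion}, it is enough to show that every subrepresentation $S\subseteq U_K$ comes from a subobject of $U_{E_1}$, where $E_1=KE$.

Let $\wb L$ be an algebraic closure of $L$, and let $\sigma\in\Aut(\wb L/E_1)$ act on matrices and tensors through their coordinates. It fixes $x$ and $gx$, so $\sigma(g)x=gx$. Thus $g^{-1}\sigma(g)$ is an $\wb L$-point of $G$, and it preserves the span $\wb L\cdot S$. It follows that
$$\sigma(\wb L\cdot gS)=\wb L\cdot\sigma(g)S=\wb L\cdot gS.$$
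The fixed field of $\Aut(\wb L/E_1)$ is $E_1$, since $\wb L$ is algebraically closed of characteristic zero. By Lemma \ref{descent}, $\wb L\cdot gS=\wb L\cdot M$ for an $E_1$-subspace $M\subseteq U_{E_1}$. Intersecting with $U_L$ gives $L\cdot gS=L\cdot M$. The vectors of $gS$ are $\star$-invariant, so $M=(L\cdot gS)\cap U_{E_1}$ is a subobject, and $F(M)=(L\cdot gS)^\Ga=gS$. Under our identification of $W$ with $F(\wb W)$, this says that $H(M)=S$.
\end{proof}

\section{The generic form, and a proof of Theorem \ref{genericform}}\label{generic}
Let $K_1$ be any extension field of $K_0$. A structure over $K_1$ is a \textit{form} of $W$ if it becomes isomorphic to $W$ over some algebraically closed field $\Omega$ equipped with $K_0$-embeddings of $K$ and $K_1$. The proof below shows that it then does so over every such $\Omega$. For $K_1\subseteq K$ we may take $\Omega=K$, so in that case this is the usual notion of a form.

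The generic form will be $\xi$ itself. Let $K_0[\xi]\subseteq R\cap E$ be the $K_0$-algebra generated by the coordinates of $\xi$. For a $K_0$-subalgebra $A\subseteq E$ we write $A_K=A\ot_{K_0}K$. By Lemma \ref{scalars} this is a subring of $L$, and $A_K\cap E=A$.

\begin{lemma}\label{flat}
There is a nonzero $h\in K_0[\xi]$ such that $B=K_0[\xi][1/h]$ is finitely generated over $K_0$ and $R[1/h]$ is faithfully flat over $B_K$.
\end{lemma}
\begin{proof}
The extension $KE/K$ is finitely generated, being a subextension of $L/K$. Choose finitely many of the $\xi_i$ whose coordinates generate it, and let $A$ be the $K_0$-algebra generated by these coordinates. It is $\Ga$-stable.

Let $J$ be the intersection of all primes $\mathfrak p\subset A_K$ for which $R_{\mathfrak p}$ is not free over $(A_K)_{\mathfrak p}$. This ideal is $\Ga$-stable, and it is nonzero by (C). The fixed field of $\Frac(A)$ is $K_0$, so by Lemma \ref{descent} the ideal $J$ generates the unit ideal of $\Frac(A)\ot_{K_0}K$. This means that $J$ contains a nonzero element $h\in A$. Put $B=A[1/h]$. The localization of $R[1/h]$ at every prime of $B_K$ is free and nonzero, so $R[1/h]$ is faithfully flat over $B_K$.

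It remains to see that every coordinate $c$ of $\xi$ lies in $B$. By the choice of $A$ we can write $c=a/b$ with $a,b\in B_K$. Since $c\in R$, faithful flatness gives $a\in bR[1/h]\cap B_K=bB_K$. Hence $c\in B_K\cap E=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genericform}]
Take $B_W=B$ and $\ti W=(B^n,\xi)$. Part 1 is clear, and $W_\phi=(K_1^n,\phi(\xi))$.

For part 2, let $\Omega$ be any field as above, and extend $\phi$ to a $K$-homomorphism $B_K\to\Omega$. The $\Omega$-algebra $R[1/h]\ot_{B_K}\Omega$ is finitely generated, and it is nonzero by faithful flatness. By the Nullstellensatz, $\phi$ extends to a $K$-homomorphism $R[1/h]\to\Omega$. If $a\in GL_n(\Omega)$ is the image of $g$, then $\phi(\xi)=ax$. So $W_\phi$ and $W$ are isomorphic over $\Omega$.

For part 3, let $(K_1^n,y)$ be a form, so that $y=ax$ with $a\in GL_n(\Omega)$. The set $\Ga a$ is dense, so $h(\gamma a)\neq0$ for some $\gamma\in\Ga$. Evaluation at $\gamma a$ is a $K$-homomorphism $R[1/h]\to\Omega$ which sends $\xi$ to $\gamma y$. The coordinates of $\gamma y$ lie in $K_1$. We thus get by restriction a homomorphism $\phi:B\to K_1$, and $W_\phi=(K_1^n,\gamma y)\cong(K_1^n,y)$.

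Finally, $B$ is a finitely generated subalgebra of the field $E$, and its quotient by a maximal ideal is a finite extension of $K_0$. Together with part 2 this gives part 4.
\end{proof}

\section{Fiber functors, and the second part of Theorem \ref{main}}\label{fiber}
Fix $K_0\subseteq K_1\subseteq K$. We apply the previous sections to $W[K_1]$, whose field of invariants is $K_1$ by Lemma \ref{scalars}. In this section $\wb W$, $\xi$, $h$ and $B$ refer to that structure. The elements of $K_1$ are now among the coordinates of $\xi$, so $B=\Q[\xi][1/h]$.

A form of $W$ over $K_1$ is the same thing as a form of $W[K_1]$ over $K_1$: the tensor indexed by $a\in K_1$ has to be $a$. Similarly, a tensor functor $\C_{W[K_1]}\to\Vect_{K_1}$ is $K_1$-linear exactly when it sends each of these tensors $a\in\End(\one)$ to $a$.

\begin{proposition}\label{isform}
If $\omega:\C_{W[K_1]}\to\Vect_{K_1}$ is a fiber functor, then $\omega(\wb W)$ is a form of $W$.
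\end{proposition}
\begin{proof}
The functor $\omega$ preserves the trace of the identity of $\wb W$, which is $n$. We may therefore write $\omega(\wb W)=(K_1^n,y)$. Let $f$ be a polynomial over $\Q$ in the coordinates, and apply Lemma \ref{diagram} with $U=\one$. Since $\omega$ is faithful, $d_f(\xi)=0$ if and only if $d_f(y)=0$. The elements $f(\gamma^{-1}\xi)$ are the images of $f(\xi)$ under field automorphisms, so we conclude that
$$f(\xi)=0\quad\Longleftrightarrow\quad f(\gamma y)=0\text{ for all }\gamma\in\Ga.$$
By the implication from left to right, $\xi\mapsto\gamma y$ defines a ring homomorphism $\Q[\xi]\to K_1$ for each $\gamma$. It is the identity on $K_1$, because $\omega$ is $K_1$-linear. By the converse implication, we can choose $\gamma$ so that $h$ is not sent to zero. The homomorphism then extends to $\phi:B\to K_1$, and $\omega(\wb W)\cong W_\phi$ is a form by Theorem \ref{genericform}.
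\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{repG}. Isomorphic fiber functors give isomorphic structures, so by Proposition \ref{isform} the map $\omega\mapsto\omega(\wb W)$ is well defined. It is injective by statement $(*)$ in Section \ref{construction}. For surjectivity, let $Z$ be a form of $W[K_1]$ over $K_1$, and apply Theorem \ref{universal} to the functor $-\ot_{K_1}K:\Vect_{K_1}\to\Vect_K$. We obtain a tensor functor $\C_{W[K_1]}\to\Vect_{K_1}$ which sends $\wb W$ to $Z$. It preserves the added tensors, and so it is $K_1$-linear.
\end{proof}

\section{Automorphisms of the ground field, and a proof of Theorem \ref{moduli}}\label{galois}
An automorphism $\sigma$ of $K$ acts on the structures on $K^n$ through their coordinates, and this action respects isomorphism.

\begin{proof}[Proof of Theorem \ref{moduli}]
Suppose that $\sigma(x)=ax$ with $a\in GL_n(K)$. Extend $\sigma$ to an automorphism of $L$ by $g\mapsto ga^{-1}$. The extension fixes $\xi=gx$, so it fixes $E$ pointwise, and $K_0\subseteq E$.

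Conversely, suppose that $\sigma$ fixes $K_0$ pointwise. By Theorem \ref{genericform} we have $x\cong\phi(\xi)$ for a $K_0$-homomorphism $\phi:B_W\to K$. Then $\sigma\phi$ is another $K_0$-homomorphism, and the same theorem gives $\sigma(x)\cong\sigma\phi(\xi)\cong x$. The last assertion follows from the Galois correspondence.
\end{proof}

\section{Two examples}\label{examples}
In both examples the structure consists of one endomorphism $x$, so that $\xi=gxg^{-1}$.

The first is taken from \cite{Meir}. Let $x$ be the direct sum of the scalar matrix $\sqrt2$ of size two and a Jordan block of size two with eigenvalue $-\sqrt2$. All the traces of powers of $x$ are rational. However $\xi^2-2\neq0$ and $\xi(\xi^2-2)=-\sqrt2\,(\xi^2-2)$, so comparing a nonzero entry gives $\sqrt2\in E$. Since $E\subseteq\Q(\sqrt2)(g)$, we find that $K_0=E\cap K=\Q(\sqrt2)$.

For the second, let $x$ be a nonzero nilpotent $2\times2$ matrix with rational entries. Here $G\cong\mathbb G_m\times\mathbb G_a$ is not reductive, and $K_0=\Q$. We have
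$$\xi=\begin{pmatrix}s&t\\-s^2/t&-s\end{pmatrix}$$
with $s$ and $t$ algebraically independent. Over $\Q[\xi]$ this matrix also specializes to zero, which is not a form of $x$. This shows why an element $h$ has to be inverted. Over $\Q[s,t^{\pm1}]$ the matrix $\xi$ is a generic form.

\end{document}
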